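# Optimal Two-Material Discretization of Electron Filters Designed by Inverse Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a graded electron filter of length $L$ can be replaced by a stack of two materials with $N$ interfaces, the self-consistent potential of the conduction electrons included. At energies up to $K^2$, the reflectance can be reproduced with error $O\big(\sqrt N\,(eKL/4N)^N\big)$. For the ratio of the reflection and transmission amplitudes we find the optimal error up to a factor linear in $N+KL$. The results hold at every temperature and electron density.

## I. Introduction

An electron filter is specified by its reflectance as a function of energy, but it is grown from a composition profile and a doping profile. One can pass from the former to the latter by optimizing the parameters of a trial structure, at the risk of stopping at a poor local optimum. The inverse scattering method avoids this search. It has three stages:

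1. A rational reflectance is converted into a graded potential, which is truncated to a finite length [1,2].
2. The electrostatic potential of the electrons and dopants is subtracted, leaving the composition profile [2].
3. That profile is replaced by finitely many homogeneous layers [3].

The third stage is the least understood. Perotti and Bessis [3] put steps at the zeros or at the inflection points of the graded potential, each step with its own composition. They found numerically that the main features of two filters survive at densities of $10^{13}$ and $10^{15}\,\mathrm{cm}^{-3}$, while at $10^{17}\,\mathrm{cm}^{-3}$ the reflectance changes strongly. These rules come with no error estimate and cannot be refined.

In optics, Southwell [4] replaced graded profiles by thin pairs of layers of two materials. Such cell-by-cell replacements, like piecewise polynomial approximations [5], have errors that decrease as a fixed power of the cell width. Faster convergence is known in related settings: pulse-width and one-bit coding of signals [6], which are linear problems, and antireflection coatings [7] and finite-difference grids [8], whose material parameters are free. We know of no such result for a general filter made of two given materials, with or without space charge.

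We prove the following for two materials and $N$ freely placed interfaces.

*a)* The optimal error in the ratio of reflection to transmission amplitudes equals the $N$-th singular value of Slepian's concentration problem, up to a factor linear in $N+KL$ (Theorem 1).

*b)* The optimal error in the reflectance is $\exp[-\Theta(N\ln N)]$, unless the target can be realized exactly with the two materials (Theorem 2).

*c)* Both statements concern the exact self-consistent potential of the layered device. At any temperature and density, an explicit finite number of doping sheets suffices.

The method combines Markov's moment problem [9] with a fixed point argument that absorbs multiple scattering and the Hartree field together.

As in Ref. [3], the effective mass is constant. We set $\hbar^2/2m=1$, so that $E=k^2$. Potentials are real and bounded, and vanish outside the device $[0,L]$.

## II. Inverse Scattering Problem

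Let $H_U=-d^2/dx^2+U$. The Jost solution satisfies
$$f(x,k)=e^{ikx}+\int_x^L\frac{\sin k(y-x)}{k}\,U(y)f(y,k)\,dy .\tag{1}$$
For $x\le0$ it equals $(w_Ue^{ikx}+\beta_Ue^{-ikx})/2ik$, where
$$w_U(k)=2ik-\int_0^Le^{-iky}Uf\,dy,\qquad \beta_U(k)=\int_0^Le^{iky}Uf\,dy$$
are entire functions. The amplitudes are $t=2ik/w_U$ and $r=\beta_U/w_U$, so that $\beta_U=2ik\,r/t$. For real $k$,
$$|w_U|^2=4k^2+|\beta_U|^2,\qquad \mathcal R_U=\frac{|\beta_U|^2}{|w_U|^2}.\tag{2}$$

An error in $\beta$ controls the error in the reflectance $\mathcal R$, and also the *relative* error in transmission, which matters in the stop bands:
$$|\mathcal R_U-\mathcal R_V|\le\frac{|\beta_U-\beta_V|}{|w_V|},\qquad \left|\frac{|t_V|}{|t_U|}-1\right|\le\frac{|\beta_U-\beta_V|}{|w_V|}.\tag{3}$$
For the first inequality, write $\mathcal R=\sin^2\alpha$ with $0\le\alpha\le\pi/2$. Then $|\mathcal R_U-\mathcal R_V|\le|\sin(\alpha_U-\alpha_V)|=2|k|\,\big||\beta_U|-|\beta_V|\big|/|w_Uw_V|$, and $2|k|\le|w_U|$. The second follows from (2) and the triangle inequality.

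The zeros of $w_U$ in $\operatorname{Im}k>0$ are the bound states. Let $\mathcal O$ be the set of potentials with $w_U\ne0$ on $\operatorname{Im}k\ge0$. These are the potentials with no bound state and the generic behavior $\mathcal R(0)=1$, the class used in Ref. [3].

For $u$ supported in $[0,L]$, define
$$\hat u(k)=\int u(x)e^{2ikx}dx,\qquad [u]_K^2=\frac1\pi\int_{-K}^K|\hat u|^2dk\le\|u\|_2^2 .$$
The ball $B_M=\{\|U\|_\infty\le M\}$ is compact for weak convergence, meaning convergence against all integrable functions. For each $K>0$, $[u-u']_K$ is a metric for this convergence, since it is weakly continuous and separates points by analyticity.

The Fourier representation of $\beta_U$ is classical [10]. We need it with the following continuity properties.

**Lemma 1.** *We have $\beta_U=\widehat{\tilde U}$ with $\tilde U=U+Q[U]$. The function $Q[U]$ is real, vanishes outside $(0,L)$, and is Lipschitz on $\mathbb R$, uniformly for $U\in B_M$. If $U_j\to U$ weakly in $B_M$, then $Q[U_j]\to Q[U]$ uniformly and $w_{U_j}\to w_U$ locally uniformly. Moreover, $|w_U-2ik|\le MLe^{ML^2}$ for $\operatorname{Im}k\ge0$.*

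*Proof.* Iterating (1), with $d_i=y_{i+1}-y_i$, gives
$$\beta_U=\sum_{n\ge1}\int_{0<y_1<\dots<y_n<L}\prod_{i=1}^nU(y_i)\;e^{ik(y_1+y_n)}\prod_{i=1}^{n-1}\frac{\sin kd_i}{k}\,dy .$$
The term $n=1$ is $\hat U$. For $n\ge2$, the $k$-dependent factor is $\hat S_y(k)$, where $S_y$ is the convolution of the indicator functions of the intervals $[-d_i/2,d_i/2]$, translated by $(y_1+y_n)/2$. Its support is $[y_1,y_n]$.

The term $n=2$ thus contributes $\int_0^xU\cdot\int_x^LU$ to $Q[U](x)$. For $n\ge3$, $S_y$ has Lipschitz constant at most $L^{n-3}$, so the $n$-th term has Lipschitz constant at most $M^nL^{2n-3}/n!$. These bounds are summable.

If $U_j\to U$ weakly, then $\prod_iU_j(y_i)$ converges weakly on $[0,L]^n$. Each term therefore converges pointwise in $x$, and the Lipschitz bounds make the convergence of the sum uniform. The same termwise argument applies to $f$ and $w_U$.

Finally, for $\operatorname{Im}k\ge0$ the Volterra equation for $e^{-ikx}f$ has kernel bounded by $ML$. Hence $|e^{-ikx}f|\le e^{ML^2}$. ∎

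**Lemma 2.** *Let $V\in\mathcal O\cap B_M$.*

*(a) Every $U\in B_M$ that is weakly close enough to $V$ lies in $\mathcal O$.*

*(b) If $U_j\in B_M$ have no bound states and $[\tilde U_j-\tilde V]_K\to0$, then $U_j\to V$ weakly.*

*(c) For every $\epsilon>0$ there are $\rho>0$ and a map $s\mapsto V_s$, continuous in the norm of $L^\infty(0,L)$ on $\|s\|_\infty\le\rho$, such that*
$$V_s+Q[V_s]=\tilde V+s,\qquad\|V_s-V\|_\infty\le\epsilon .$$

*Proof.* (a) By Lemma 1, the zeros of $w_U$ in $\operatorname{Im}k\ge0$ lie in a fixed compact set, on which $w_U$ depends continuously on $U$.

Next we show that $U\mapsto\tilde U$ is one-to-one on $\mathcal O$. If $\beta_U=\beta_{U'}$, then $w_U/w_{U'}$ is analytic and free of zeros in the closed upper half plane. It tends to $1$ at infinity and has modulus $1$ on the real axis by (2). The maximum principle, applied to it and to its inverse, shows that it equals $1$. The reflection amplitudes therefore agree. By the Faddeev–Marchenko theorem [11], the reflection amplitude determines a compactly supported potential without bound states, so $U=U'$.

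(b) Any weak limit point $U$ has $\beta_U=\beta_V$. By (2), $w_U$ has no real zeros. By Hurwitz's theorem it has none in $\operatorname{Im}k>0$. Thus $U\in\mathcal O$ and $U=V$.

(c) By (a), $\mathcal O$ is open in $L^\infty$. By Lemma 1 and the Arzelà–Ascoli theorem, $Q$ is continuous and maps bounded sets to relatively compact sets. Schauder's theorem on invariance of domain [12] states that an injective map $I+Q$ of this kind on an open subset of a Banach space is open. Its inverse is thus defined and continuous near $\tilde V$. ∎

## III. Discretization of the Potential

The two materials have band edges $V_-<V_+$, measured from that of the contacts, and we put $\Delta=V_+-V_-$. A *profile* is a measurable function $W$ on $(0,L)$ with values in $\{V_-,V_+\}$. Its *interfaces* are its jumps inside $(0,L)$.

Let $c=KL$. The kernel $\sin 2K(x-y)/\pi(x-y)$ on $[0,L]$ has eigenvalues $1>\sigma_0^2>\sigma_1^2>\dots>0$. Its real orthonormal eigenfunctions $\psi_j$ are the prolate spheroidal functions [13], and
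$$[u]_K^2=\sum_{j\ge0}\sigma_j^2\langle u,\psi_j\rangle^2 .\tag{4}$$
After rescaling to $\xi\in[-1,1]$, $\psi_j$ is the $j$-th eigenfunction of $\mathcal L=-\partial_\xi(1-\xi^2)\partial_\xi+c^2\xi^2$, with eigenvalue $\chi_j\le j(j+1)+c^2$. It is entire and has exactly $j$ zeros in $[-1,1]$, all simple and interior.

We use three known facts about the $\sigma_j$.

- For fixed $c$, $N\sigma_N^{1/N}\to ec/4$ [14].
- For all $N\ge1$, $\sqrt{2\pi/c}\,\sigma_N\le\sqrt\pi\,c^N(N!)^2/[(2N)!\,\Gamma(N+\tfrac32)]$ [15]. With Stirling's inequalities this gives
$$\sigma_N\le\Big(\frac{c}{4N}\Big)^{1/2}\Big(\frac{ec}{4N}\Big)^N.\tag{5}$$
- For large $c$, $\sigma^2_{\lfloor2c/\pi\rfloor-1}\ge\frac12\ge\sigma^2_{\lceil2c/\pi\rceil}$, and only $O(\ln c\,\ln(1/\alpha))$ of the $\sigma_j^2$ lie in $(\alpha,1-\alpha)$ when $\alpha<\frac12$ [16].

**Lemma 3.** *A nonzero $p\in\operatorname{span}(\psi_0,\dots,\psi_N)$ has at most $N$ zeros in $(0,L)$, counted with multiplicity, and*
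$$\|p\|_1\ge\frac{\sqrt L\,\|p\|_2}{3(N+c+1)} .$$

*Proof.* We work on $[-1,1]$. The first claim is Sturm's theorem, and we recall Liouville's argument. We have
$$(\mathcal L-\chi_0)p=-\psi_0^{-1}\big[(1-\xi^2)\psi_0^2\,(p/\psi_0)'\big]'.$$
The bracket vanishes at $\pm1$. Two applications of Rolle's theorem then show that $\mathcal L-\chi_0$ does not decrease the number of interior zeros, unless $p$ is a multiple of $\psi_0$. The normalized iterates converge in $C^1$ to the highest component $\psi_m$ of $p$. They eventually have exactly $m\le N$ zeros.

For the second claim, let $p_j$ be the coefficients of $p$ in the orthonormal Legendre basis. Then
$$\sum_j j(j+1)p_j^2\le\chi_N\|p\|_2^2,\qquad p_j^2\le(j+\tfrac12)\|p\|_1^2 .$$
Take $\ell=\lceil\sqrt2\,(N+c+\frac12)\rceil\le2(N+c+1)$, so that $\ell^2\ge2\chi_N$. The terms $j\ge\ell$ carry at most half of $\|p\|_2^2$, and the others carry at most $\ell^2\|p\|_1^2/2$. Hence $\|p\|_2\le\ell\|p\|_1$. Rescaling to $[0,L]$ multiplies $\|p\|_1/\|p\|_2$ by $\sqrt{L/2}$. ∎

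The next lemma is Markov's construction [9], in the form we need.

**Lemma 4.** *To each $h$ with $V_-<\operatorname{ess\,inf}h\le\operatorname{ess\,sup}h<V_+$ one can assign a profile $W_N[h]$ with at most $N$ interfaces, such that $W_N[h]-h$ is orthogonal to $\psi_0,\dots,\psi_{N-1}$. In particular,*
$$\big[W_N[h]-h\big]_K\le\Delta\sqrt L\,\sigma_N .\tag{6}$$
*If $h_i\to h$ uniformly, then $W_N[h_i]\to W_N[h]$ weakly.*

*Proof.* Let $\mathcal C=\{u:V_-\le u\le V_+\}$ and $m(u)=(\langle u,\psi_j\rangle)_{j<N}$. Define
$$v(m)=\max\{\langle u,\psi_N\rangle:\ u\in\mathcal C,\ m(u)=m\}.$$
The maximum exists by weak compactness, and $v$ is concave. Adding small combinations of the $\psi_j$ to $h$ shows that $m(h)$ is interior to $m(\mathcal C)$. Thus $v$ is continuous at $m(h)$ and has a supergradient $(a_j)$ there.

Every maximizer for $m(h)$ then maximizes $\langle u,p\rangle$ over all of $\mathcal C$, where $p=\psi_N-\sum_{j<N}a_j\psi_j$. It must equal $V_+$ where $p>0$ and $V_-$ where $p<0$. By Lemma 3 the maximizer is unique and has at most $N$ interfaces. We call it $W_N[h]$, and (6) follows from (4).

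Any weak limit point of $W_N[h_i]$ has moments $m(h)$ and value $v(m(h))$. By uniqueness it is $W_N[h]$. ∎

Lemma 4 solves the problem in the first Born approximation and without space charge. We now turn to the space charge.

## IV. Doping and the Self-Consistent Field

The electrons are in equilibrium at temperature $T$ and chemical potential $\mu$. Summing over spin and transverse momentum gives the density
$$n[U](x)=F(H_U)(x,x),\qquad F(E)=\frac{k_BT}{2\pi}\ln\big(1+e^{(\mu-E)/k_BT}\big),$$
with $F=\max(\mu-E,0)/2\pi$ at $T=0$.

The doping is a fixed finite signed measure $D$ on $(0,L)$, which may contain sheets. We treat the contacts as flat, as is usual for open devices [17]. The electrostatic energy then vanishes outside $[0,L]$, and inside it is
$$\Phi[U](x)=\gamma\int_0^LG_0(x,y)\big(n[U](y)\,dy-D(dy)\big).\tag{7}$$
Here $\gamma>0$ is the squared electron charge divided by the permittivity, and $G_0=\min(x,y)\,(L-\max(x,y))/L$. The kinks of $\Phi$ at $0$ and $L$ represent two end sheets. They make the total charge and dipole moment zero, as required in Ref. [3].

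A *structure* is a solution $U$ of
$$U=W+\Phi[U]\tag{8}$$
for some profile $W$. Its interfaces are those of $W$.

**Lemma 5.** *On each $B_M$, the functions $\Phi[U]$ are uniformly Lipschitz, and weak convergence of $U$ implies uniform convergence of $\Phi[U]$. For every profile, (8) has exactly one solution. All these solutions lie in one ball $B_M$.*

*Proof.* Let $U\ge-M$ and $\lambda_0=M+1$, and write $G_U(x;\lambda)=(H_U+\lambda)^{-1}(x,x)$. Since $H_U+\lambda_0\ge-d^2/dx^2+1$, we have $G_U(x;\lambda_0)\le\frac12$. The local spectral measure at $x$, divided by $E+\lambda_0$, is therefore a measure $\nu$ on $[-M,\infty)$ of mass at most $\frac12$. Moreover,
$$n[U](x)=\int(E+\lambda_0)F(E)\,d\nu,\qquad \int\frac{d\nu}{E+\lambda}=\frac{G_U(x;\lambda_0)-G_U(x;\lambda)}{\lambda-\lambda_0}\quad(\lambda>\lambda_0).$$
The first formula bounds $n[U]$ in terms of a lower bound on $U$ alone. This gives the Lipschitz bound on $\Phi[U]$.

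The function $G_U$ is the product of the two Jost solutions divided by their Wronskian, so it is weakly continuous in $U\in B_M$ by the argument of Lemma 1. The functions $1/(E+\lambda)$ span a dense subspace of $C_0[-M,\infty)$, and $(E+\lambda_0)F$ belongs to $C_0[-M,\infty)$. Hence $n[U](x)$ is weakly continuous. Dominated convergence in (7) proves the first claim.

Since $n\ge0$, we always have $\Phi[U]\ge-\gamma L\|D\|/4$. All solutions of (8) thus have a common lower bound. This bounds $n$, and hence bounds them from above as well. Schauder's fixed point theorem, applied to $\phi\mapsto\Phi[W+\phi]$ on the continuous functions between these bounds, gives existence.

For uniqueness we use the standard monotonicity argument [17]. Put $H_{U_1}$ and $H_{U_2}$ in a large Dirichlet box, with eigenpairs $(E_i,\varphi_i)$ and $(E'_j,\varphi'_j)$. Since $F$ is nonincreasing,
$$\int(n_1-n_2)(U_1-U_2)\,dx=\sum_{i,j}\big(F(E_i)-F(E_j')\big)(E_i-E_j')\langle\varphi_i,\varphi'_j\rangle^2\le0 .$$
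As the box grows, the resolvent kernels converge. The densities then converge boundedly, by the argument just given, so the inequality holds on the line. For two solutions of (8), $\phi=U_1-U_2$ satisfies $\|\phi'\|_2^2=\gamma\int(n_1-n_2)\phi\le0$. Thus $\phi=0$. ∎

Let $V$ be the graded potential to be reproduced. Our standing assumption is that, for some $\eta>0$,
$$V\in\mathcal O,\qquad V_-+\eta\le V-\Phi[V]\le V_+-\eta\quad\text{on }(0,L).\tag{H}$$
The inequality says that the graded composition lies strictly between the two materials. With $\eta=0$ it is necessary for $V$ to be a weak limit of structures. Neither smoothness nor smallness of $V$ is assumed.

**Proposition 6.** *Let $V\in\mathcal O$ and $V_-+2\eta\le V\le V_+-2\eta$ on $(0,L)$. For any $T$ and $\mu$, (H) holds with a doping made of $J$ donor sheets whenever*
$$J\ge\tfrac12L\sqrt{\gamma\,\|n[V]\|_\infty/\eta}\,.$$

*Proof.* Divide $[0,L]$ into $J$ equal cells. In each cell, place a sheet that neutralizes its electrons, at their centroid. Every cell then has zero charge and dipole moment, so $\Phi[V]$ and its derivative vanish at the cell boundaries.

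Inside a cell, $\Phi[V]$ is the difference of two nonnegative terms of the form (7), with a Green function bounded by $L/4J$. Each term is at most $\gamma\|n[V]\|_\infty L^2/4J^2\le\eta$. ∎

For $J=1$ this is compensation by a single sheet, as in Ref. [3].

## V. Optimal Accuracy

Throughout this section we assume (H) and keep $T$, $\mu$ and $D$ fixed. The error of a structure $U$ on the window $E\le K^2$ is
$$\mathcal E_K(U)=\Big(\frac1\pi\int_{-K}^K|\beta_U-\beta_V|^2dk\Big)^{1/2}=[\tilde U-\tilde V]_K .$$

**Theorem 1.** *Given $K_0>0$, there is $\delta>0$ such that the following hold for all $K\ge K_0$ and $N\ge1$.*

*(i) If $\sigma_N\le\delta$, there is a structure $U\in\mathcal O$ with at most $N$ interfaces and*
$$\mathcal E_K(U)\le\Delta\sqrt L\,\sigma_N .$$

*(ii) Every structure with at most $N$ interfaces and no bound state satisfies*
$$\mathcal E_K(U)\ge\eta\sqrt L\,\min\Big\{\delta,\ \frac{\sigma_N}{6(N+KL+1)}\Big\}.$$

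The threshold $\delta$ depends on the device and on $K_0$, but not on $K$ or $N$.

*Proof of (i).* Fix $M$ so that $B_M$ contains all structures and
$$M\ge\max|V_\pm|+\|\Phi[V]\|_\infty+\eta .$$
By Lemmas 2(a) and 5 there is $b>0$ such that, for $U\in B_M$,
$$[U-V]_{K_0}\le2b\ \Longrightarrow\ U\in\mathcal O\ \text{ and }\ \|\Phi[U]-\Phi[V]\|_\infty\le\eta/4 .\tag{9}$$
Take $\rho$ and $V_s$ from Lemma 2(c), with $\epsilon=\min(\eta/4,\,b/\sqrt L)$. The map $Q$ is uniformly continuous on the compact set $B_M$. We can therefore choose $\delta\le b/(\Delta\sqrt L)$ so that, for $u,u'\in B_M$,
$$[u-u']_{K_0}\le\Delta\sqrt L\,\delta\ \Longrightarrow\ \|Q[u]-Q[u']\|_\infty\le\rho .\tag{10}$$

Let $\mathcal S$ be the closed convex set of pairs $(s,\phi)$ of continuous functions on $[0,L]$ with $\|s\|_\infty\le\rho$ and $\|\phi-\Phi[V]\|_\infty\le\eta/4$. For such a pair, put
$$h=V_s-\phi,\qquad W=W_N[h],\qquad U=W+\phi .$$
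By (H), $V_-+\eta/2\le h\le V_+-\eta/2$, so $W$ is defined. Both $U$ and $V_s$ lie in $B_M$.

Since $U-V_s=W-h$, (6) gives
$$[U-V_s]_{K_0}\le[W-h]_K\le\Delta\sqrt L\,\delta\le b .$$
Also $[V_s-V]_{K_0}\le\sqrt L\,\epsilon\le b$. By (9) and (10), $U\in\mathcal O$ and the map
$$(s,\phi)\longmapsto\big(Q[V_s]-Q[U],\ \Phi[U]\big)$$
sends $\mathcal S$ into itself. It is continuous by Lemmas 1, 2(c), 4 and 5. Its image is bounded and uniformly Lipschitz, hence relatively compact. Schauder's theorem provides a fixed point.

At the fixed point $\phi=\Phi[U]$, so $U$ is the unique self-consistent potential of $W$. Furthermore $Q[U]=Q[V_s]-s$, and therefore
$$\tilde U=(U-V_s)+\big(V_s+Q[V_s]-s\big)=(W-h)+\tilde V .\tag{11}$$
The full nonlinear error is thus exactly the linear error of Lemma 4, and (6) proves (i).

*Proof of (ii).* By Lemmas 1, 2(b) and 5, we can decrease $\delta$ so that every structure without bound states and with $\mathcal E_{K_0}(U)\le\eta\sqrt L\,\delta$ satisfies
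$$\|Q[U]-Q[V]\|_\infty+\|\Phi[U]-\Phi[V]\|_\infty\le\eta/2 .$$
If $\mathcal E_K(U)>\eta\sqrt L\,\delta$, there is nothing to prove. Otherwise the last bound applies, since $\mathcal E_{K_0}\le\mathcal E_K$. Write
$$g=\tilde U-\tilde V=W-(V-\Phi[V])+(\Phi[U]-\Phi[V])+(Q[U]-Q[V]).$$
By (H), $g\ge\eta/2$ where $W=V_+$, and $g\le-\eta/2$ where $W=V_-$.

We now use a sign-change argument familiar from the theory of widths [18]. Let $W$ have $N'\le N$ interfaces, and choose a nonzero $p\in\operatorname{span}(\psi_0,\dots,\psi_{N'})$ that vanishes at all of them. By Lemma 3 these zeros are simple and there are no others. We may therefore assume $gp\ge0$. By (4) and the Cauchy–Schwarz inequality,
$$\tfrac12\eta\,\|p\|_1\le\langle g,p\rangle\le\sigma_N^{-1}[g]_K\,\|p\|_2 .$$
The norm inequality of Lemma 3 completes the proof. ∎

Equation (11) also supplies the design rule. The interface positions of the structure in (i) solve the $N$ real equations
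$$\int_{-K}^K(\beta_U-\beta_V)\,\overline{\hat\psi_j}\,dk=0,\qquad j=0,\dots,N-1,\tag{12}$$
which involve only scattering data inside the window.

**Corollary.** *Consider structures without bound states.*

*(a) For fixed $K$, the optimal error $\mathcal E^*_N$ with at most $N$ interfaces satisfies $N(\mathcal E^*_N)^{1/N}\to eKL/4$.*

*(b) Fix $q>1$. As $K\to\infty$, the least number of interfaces that achieves $\mathcal E_K\le\eta\sqrt L\,(KL)^{-q}$ is $2KL/\pi+O(\ln^2KL)$.*

*Proof.* Part (a) follows from Theorem 1 and the limit of $N\sigma_N^{1/N}$.

For (b), if $N<\lfloor2c/\pi\rfloor$, then $\sigma_N^2\ge\frac12$. Part (ii) then gives an error of order at least $1/c$, which is too large. Conversely, the third fact quoted in Sec. III shows that $\sigma_N\le(\eta/\Delta)c^{-q}$ for some $N=2c/\pi+O(\ln^2c)$, and (i) applies. ∎

Thus one interface per quarter of the shortest electron wavelength is necessary and sufficient, to leading order.

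If only the reflectance matters, the phase of $\beta$ is free, and a separate lower bound is needed. Fix $K$ and put
$$\varepsilon_N=\inf_U\ \sup_{0<E\le K^2}|\mathcal R_U-\mathcal R_V| ,$$
where $U$ ranges over all structures with at most $N$ interfaces, with or without bound states.

**Theorem 2.** *There is a constant $C$ such that, for all large $N$,*
$$\varepsilon_N\le C\sqrt N\,\Big(\frac{eKL}{4N}\Big)^N .$$
*Suppose that no structure, even with infinitely many interfaces, has exactly the reflectance of $V$ on the window. Then also $\varepsilon_N\ge N^{-CN}$ for all large $N$. This supposition holds whenever $V$ is Lipschitz on $\mathbb R$.*

*Proof.* If $u$ is supported in $[-L,L]$ and $P$ is the Taylor polynomial of $\hat u$ at $0$ of degree $n-1$, then for real $k$
$$|\hat u(k)-P(k)|\le\|u\|_1(2L|k|)^n/n!\,.\tag{13}$$

*Upper bound.* Take $U$ from Theorem 1(i), and apply (13) to $u=\tilde U-\tilde V$ with $n=2N$. By (11), $\|u\|_1\le\Delta L$, so the remainder on $[-K,K]$ is at most $\tau=\Delta L(eKL/N)^{2N}$. The Legendre expansion of $P$ gives $\max_{[-K,K]}|P|\le n(2K)^{-1/2}\|P\|_{L^2(-K,K)}$. Hence
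$$\max_{|k|\le K}|\beta_U-\beta_V|\le2N\Delta\sqrt{\pi L/2K}\;\sigma_N+(2N+1)\tau .$$
Now use (5), (3) and $\inf_{\mathbb R}|w_V|>0$.

*Lower bound.* If the bound fails for every $C$, there are $N_j\to\infty$ and structures $U_j$, with at most $N_j$ interfaces, whose reflectance errors are below $N_j^{-jN_j}$. We may assume that $U_j\to U_\infty$ weakly.

On the real axis, put $X_j=|\beta_{U_j}|^2-|\beta_V|^2$. This is the transform of a function supported in $[-L,L]$, whose $L^1$ norm is bounded by some $A$ independent of $j$. By (2),
$$X_j=(\mathcal R_{U_j}-\mathcal R_V)\,\frac{|w_{U_j}w_V|^2}{4k^2},$$
so $|X_j|\le A'N_j^{-jN_j}$ on $[K/2,K]$. By analyticity, $|\beta_{U_\infty}|=|\beta_V|$ on all of $\mathbb R$. In particular, $\|\tilde U_\infty\|_2=\|\tilde V\|_2$.

By Chebyshev's inequality, a polynomial of degree less than $n$ that is bounded by $1$ on $[K/2,K]$ is bounded by $(14\Lambda/K)^n$ on $[-\Lambda,\Lambda]$, for $\Lambda\ge K$. Combining this with (13) gives
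$$\max_{|k|\le\Lambda}|X_j|\le A'\Big(\frac{14\Lambda}{K}\Big)^nN_j^{-jN_j}+2A\Big(\frac{28eL\Lambda}{n}\Big)^n .$$
Fix $a>0$, and take $\Lambda=aN_j$ and $n=\lceil160L\Lambda\rceil$. Both terms are then exponentially small in $N_j$, so $\int_{-\Lambda}^\Lambda X_j\,dk\to0$.

The functions $\tilde U_j$ are uniformly bounded and have total variation $O(N_j)$, by Lemmas 1 and 5. For $|k|\ge\Lambda$, the mean of $4\sin^2ky$ over $0\le y\le1/\Lambda$ is at least $1$. Plancherel's theorem therefore gives
$$\frac1\pi\int_{|k|>\Lambda}|\beta_{U_j}|^2dk\le\Lambda\int_0^{1/\Lambda}\|\tilde U_j(\cdot+y)-\tilde U_j\|_2^2\,dy\le\frac{A''}{a},$$
with $A''$ independent of $j$ and $a$. Consequently,
$$\limsup_j\|\tilde U_j\|_2^2\le\|\tilde U_\infty\|_2^2+A''/a .$$

Since $a$ is arbitrary and $\tilde U_j\to\tilde U_\infty$ weakly, the convergence is strong in $L^2$. The profiles $W_j=\tilde U_j-Q[U_j]-\Phi[U_j]$ then converge in $L^2$, and their limit is again two-valued. So $U_\infty$ is a structure with exactly the reflectance of $V$, contrary to the supposition.

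*The Lipschitz case.* Here $V$ and $\Phi[V]$ vanish at the ends, so (H) forces $V_-<0<V_+$. By Lemma 1, $\tilde V\in H^1(\mathbb R)$. A structure with the same reflectance would have $|\beta_U|=|\beta_V|$ on $\mathbb R$, and hence $\tilde U\in H^1(\mathbb R)$. Then $W=\tilde U-Q[U]-\Phi[U]$ would be continuous on $\mathbb R$. This is impossible, because $W$ is $0$ outside the device and $V_\pm\neq0$ inside. ∎

Under the supposition of Theorem 2, reflectance accuracy $\varepsilon$ therefore takes $\Theta\big(\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)\big)$ interfaces. A method of fixed order takes a power of $1/\varepsilon$.

## VI. Two Examples

We evaluate the explicit bounds at the dimensions of the two filters of Ref. [3]. With $m=0.067\,m_e$, the window $E\le0.2$ eV corresponds to $K\approx0.59\ \mathrm{nm}^{-1}$. The figures indicate the scales involved. We have not checked (H) or evaluated $\delta$ for these filters.

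### A. The double resonance filter

Here $L=50$ nm, so $KL<30$ and $2KL/\pi\approx19$. Equation (5) gives $\sigma_{30}<5\times10^{-6}$ and $\sigma_{35}<3\times10^{-9}$. With thirty interfaces the mean layer thickness is $1.6$ nm.

Suppose that the density in the device is at most $10^{17}\,\mathrm{cm}^{-3}$, the value at which the discretization of Ref. [3] deteriorates. With relative permittivity $13$, we have $\gamma n\le1.4\times10^{-4}\ \mathrm{eV/nm^2}$. The three-sheet doping of Proposition 6 then keeps $|\Phi[V]|$ below $10$ meV. This residual field leaves no error floor, because the interface positions compensate for it.

### B. The bandpass filter

Here $L=100$ nm, so $KL<60$ and $2KL/\pi\approx38$. Equation (5) gives $\sigma_{50}<3\times10^{-5}$ and $\sigma_{60}<5\times10^{-11}$. At the same density, six sheets give the same bound on $\Phi[V]$. By (3), the error in $\beta$ also controls the relative error of the small residual transmittance in the two stop bands.

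## VII. Conclusions

A graded filter satisfying (H) can be reproduced with two materials and a fixed doping, supplemented by two end sheets. The error decreases faster than exponentially in the number of interfaces, at any temperature and electron density. For the amplitude ratio the rate is sharp, including the constant $eKL/4$. For the reflectance the order $N\ln N$ of the exponent is sharp.

The threshold $\delta$ comes from compactness and is not explicit. We have proved that the design equations (12) have a solution, but not that a particular iteration finds it. Position-dependent mass, band bending in the contacts and the rounding of interfaces to whole monolayers are not treated.
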